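\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\TDC}{\mathrm{TDC}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathscr A}
\newcommand{\cE}{\mathscr E}
\newcommand{\cG}{\mathscr G}

\begin{document}

\title[Quite free groups with trivial dual]
{Quite free Abelian groups with trivial dual:\\ an elementary construction}
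\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved in ZFC that for every $k$ there is a non-zero
$\aleph_{\omega_1\cdot k}$-free Abelian group with no non-zero
homomorphism to $\bbZ$. We give a short, self-contained proof of this
theorem and of its version for modules. It quotes nothing from pcf
theory and has no division into cases according to cardinal arithmetic.
The black box is obtained by keeping all candidate guesses along each
ladder, and its freeness comes from a counting argument.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction

\S(0A) \quad Abelian groups

\S(0B) \quad Notation
\medskip

\noindent \S1 \quad Black boxes
\begin{quote}
[Two families of $\omega_1$-sequences give a one-dimensional black box.
A product of $3k+1$ such boxes is $\aleph_{\omega_1\cdot k+1}$-free.]
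\end{quote}

\noindent \S2 \quad Building the groups and modules
\begin{quote}
[The module is given by generators and relations. Guessing kills its
dual, and freeness puts small sets of relations in triangular form.]
\end{quote}

\section{Introduction}

\subsection*{(0A) Abelian groups}

How free can a group with trivial dual be, provably in ZFC? The trivial
dual conjecture $\TDC_\lambda$ asserts that some non-zero $\lambda$-free
Abelian group $G$ has $\Hom(G,\bbZ)=0$. The case $\lambda=\aleph_1$ is
classical. Shelah proved it for $\lambda=\aleph_n$ in \cite{Sh883}, for
$\lambda=\aleph_\omega$ under mild assumptions on cardinal arithmetic in
\cite{Sh898}, and for every $\lambda=\aleph_{\omega_1\cdot k}$ outright
in \cite{Sh1028}. Our aim is a simpler proof of the last result
\cite[Theorem 2.18]{Sh1028}, in both of its parts.

\begin{theorem}[Shelah]\label{main}
Let $1\le k<\omega$.

\noindent
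1) There is an $\aleph_{\omega_1\cdot k}$-free Abelian group $G$ with
$\Hom(G,\bbZ)=0$ which is not Whitehead.

\noindent
2) If $R$ is a suitable ring (Definition \ref{suitable}), then there is
an $\aleph_{\omega_1\cdot k}$-free $R$-module $G$ with $\Hom(G,R)=0$ and
$\Ext(G,R)\ne0$.
\end{theorem}

The hypothesis on $R$ in \cite{Sh1028} implies that $R$ is suitable. A
separate forcing theorem \cite[\S3]{Sh1028} says that, given large
cardinals, $\TDC_{\aleph_{\omega_1\cdot\omega}}$ can fail. We do not
reprove that theorem.

The original proof works with strong limit cardinals $\mu$ of cofinality
$\aleph_1$. It rests on the theorem $\mathrm{pp}(\mu)=2^\mu$ of
\cite{Shg} and on a dichotomy from \cite{Sh1008}. Either there is a
$\mu^+$-free family of $2^\mu$ sequences, or $2^\mu$ is regular and
carries a special ladder system. In the second case, freeness comes from
reflection theorems for the ideal $\check I[\lambda]$ and from the
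analysis of good points of scales, while guessing comes from
\cite{Sh898}. Among later works, \cite{AGS25} extends the algebra to
$p$-groups and quotes the black box from \cite{Sh1028}. The papers
\cite{Sh1268} and \cite{AGS26} obtain $\mu^+$-free black boxes and
modules under assumptions on cardinal arithmetic.

\begin{discussion}
1) Three changes make the present proof short.
\begin{enumerate}
\item[(a)] We do not select one guess for the ladder at $\delta$. Every
candidate guess becomes a point of its own over $\delta$, and the points
over one $\delta$ are kept apart by a free family. Guessing is then a
closure argument, whatever the value of $2^\mu$.
\item[(b)] To keep different $\delta$'s apart we need only a bound on
the number of sequences with range in a small set. Exact upper bounds,
good points and $\check I[\lambda]$ do not appear.
\item[(c)] For products we ask only for a choice of nodes which is at
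most $\aleph_1$-to-one. This single notion replaces the several relative
notions of freeness in \cite[\S1]{Sh1028}.
\end{enumerate}

\noindent
2) Much is borrowed, although everything used is proved below. Products
of black boxes are from \cite{Sh883,Sh1028}, and the step in which a
dimension is traded for a cardinal goes back to Kuratowski \cite{Ku}.
Pairing an $\omega$-ladder with an $\omega_1$-sequence is from
\cite{Sh1008}. For black boxes on $\cf(2^\mu)$ see \cite{Sh1268} and the
references there. Claim \ref{sequence} is a weak substitute for
$\mathrm{pp}(\mu)=2^\mu$, proved with a minimal function in the manner
of Galvin and Hajnal \cite{GH}. Claim \ref{free} combines Shelah's free
sequences \cite[Ch.~II]{Shg} with a passage to countable powers, as in
\cite[\S3]{Sh898}. Claim \ref{sparse} is Shelah's club guessing argument,
in the form of \cite[Lemma 2.19]{AM}; compare the sparse families of
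\cite{KMS}. The equations in \S2 go back to \cite{Sh98}. Differences of
generators and iterated amalgamation are used in \cite[\S2]{Sh1028}.
\end{discussion}

\subsection*{(0B) Notation}

\begin{notation}
1) Rings have $1\ne0$ and modules are left modules. A module is
\emph{$\kappa$-free} when every subset of size $<\kappa$ lies in a free
submodule. For $\bbZ$ and uncountable $\kappa$ this is the usual notion.
If pure submodules of free $R$-modules are free, as assumed in
\cite{Sh1028}, it implies that all pure submodules with fewer than
$\kappa$ generators are free. See also Remark \ref{last}.

\noindent
2) For ordinal-valued functions on $\omega_1$, the relations $f<g$ and
$f\le g$ are meant pointwise. For an ideal $I$ on $\omega_1$, $f<_Ig$
means $\{i:f(i)\ge g(i)\}\in I$, and similarly for $\le_I$.

\noindent
3) Given $\langle f_\alpha:\alpha<\lambda\rangle$ and
$a\subseteq\lambda$, let $f[a]$ be the pointwise supremum of
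$\{f_\alpha:\alpha\in a\}$.

\noindent
4) $\rho^{+3}$ is the third successor of the cardinal $\rho$. Successor
ordinals have cofinality $1$.
\end{notation}

We need the easiest case of Shelah's club guessing \cite{Shg}, and recall
its standard proof.

\begin{fact}\label{guess}
Let $\kappa$ be regular uncountable and $\tau=\kappa^{++}$. There is a
family $\cE$ of at most $\tau$ subsets of $\tau$, each of order type
$\kappa$, such that every club of $\tau$ includes a member of $\cE$.
\end{fact}

\begin{proof}
For $\delta<\tau$ of cofinality $\kappa$ fix a club $D_\delta$ of
$\delta$ of order type $\kappa$. For a club $E$ of $\tau$ let
$\cE(E)=\{D_\delta\cap E:\cf(\delta)=\kappa,\ \delta=\sup(E\cap\delta)\}$.
If no $\cE(E)$ works, choose decreasing clubs $E_\xi$, $\xi<\kappa^+$,
such that $E_{\xi+1}$ includes no member of $\cE(E_\xi)$. Let $\delta$
be a limit point of $\bigcap_\xi E_\xi$ of cofinality $\kappa$. The sets
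$D_\delta\cap E_\xi$ decrease strictly for $\kappa^+$ steps, which is
impossible.
\end{proof}

\section{Black boxes}

The goal of this section is Theorem \ref{box}.

\begin{convention}
1) Fix $k\ge1$ and let $\theta=\aleph_{\omega_1\cdot k}$. Exactly $k$
cardinals $\rho<\theta$ have cofinality $\aleph_1$, namely $\aleph_1$
and $\aleph_{\omega_1\cdot j}$ for $1\le j<k$. For these $\rho$ we call
$\rho^+,\rho^{++},\rho^{+3}$ \emph{exceptional}. So there are $3k$
exceptional cardinals.

\noindent
2) $\mu$ denotes a strong limit cardinal of cofinality $\aleph_1$ above
$\theta$. Thus $2^{<\mu}=\mu^{\aleph_0}=\mu$ and $\theta^{\aleph_1}<\mu$.

\noindent
3) For a limit ordinal $\gamma\le2^\mu$ of cofinality $\le\theta$, let
$C_\gamma$ be a club of $\gamma$ of order type $\cf(\gamma)$. For other
$\gamma$ let $C_\gamma=\emptyset$.
\end{convention}

Both families of sequences that we need come from the following claim.

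\begin{claim}\label{sequence}
Let $\lambda$ be regular, $\mu<\lambda\le2^\mu$. For $\alpha<\lambda$ let
$\cA_\alpha$ be a family of fewer than $\lambda$ subsets of $\alpha$,
each of size $\le\theta$. Then there are a proper ideal $I$ on
$\omega_1$, closed under countable unions, and a $<_I$-increasing
sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in ${}^{\omega_1}\mu$
such that $f[a]<_If_\alpha$ whenever $a\in\cA_\alpha$.
\end{claim}

\begin{proof}
Call $h:\omega_1\to\mu+1$ \emph{large on} $A\subseteq\omega_1$ if there
are functions $e_\alpha\le h\rest A$, $\alpha<\lambda$, such that for
$\alpha\ne\beta$ the functions $e_\alpha,e_\beta$ agree at only countably
many points. The constant function $\mu$ is large on $\omega_1$. Indeed,
take distinct sets $b_\alpha\subseteq\mu$ and an increasing sequence
$\langle\mu_i:i<\omega_1\rangle$ cofinal in $\mu$, and let
$e_\alpha(i)<\mu$ code $b_\alpha\cap\mu_i$.

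Strict domination modulo countable sets is well founded. Let $g$ be
minimal in this order among the functions large on $\omega_1$, with
witnesses $e_\alpha$. As $e_0$ and $e_1$ agree at the zeros of $g$, there
are only countably many zeros, and we may assume there are none. Put
\[
I=\{A\subseteq\omega_1:\text{some }h<g\text{ is large on }A\}.
\]
This family contains the countable sets and is closed under subsets. It
is closed under countable disjoint unions, by gluing the functions and
their witnesses, and hence under all countable unions. By the minimality
of $g$, $\omega_1\notin I$.
\begin{enumerate}
\item[$(*)_1$] Every family $\cG$ of fewer than $\lambda$ functions $<g$
has a $<_I$-upper bound which is $<g$.
\end{enumerate}
For $h\in\cG$ and $A\notin I$, fewer than $\lambda$ of the $e_\alpha$ are
$\le h$ on $A$, and at most one equals $g$ on $A$. Since $\lambda$ is
regular and $2^{\aleph_1}<\lambda$, some $\alpha$ satisfies
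$h<_Ie_\alpha<_Ig$ for all $h\in\cG$. Changing $e_\alpha$ to $0$ where it
equals $g$ gives $(*)_1$.
\begin{enumerate}
\item[$(*)_2$] The set $B=\{i:\cf(g(i))\le\theta\}$ belongs to $I$.
\end{enumerate}
There is a family $\cG$ of at most $\theta^{\aleph_1}<\lambda$ functions
$<g$ such that every $f<g$ satisfies $f\rest B\le h\rest B$ for some
$h\in\cG$. Taking for $f$ the bound given by $(*)_1$, we get $(*)_2$.

Now choose $f_\alpha<g$ by recursion. For $a\in\cA_\alpha$ we have
$f[a]<g$ outside $B$. Let $f_\alpha$ be given by $(*)_1$ for the
functions $f_\beta$, $\beta<\alpha$, together with the functions $f[a]$,
$a\in\cA_\alpha$, changed to $0$ on $B$.
\end{proof}

\begin{claim}\label{free}
If $|W|<2^\mu$, then there are distinct $g_\nu\in{}^{\omega_1}\mu$, for
$\nu\in{}^\omega W$, with the following property. For every
$Y\subseteq{}^\omega W$ of size $\le\theta$ we can choose
$i_\nu<\omega_1$ so that $\nu\mapsto g_\nu\rest i_\nu$ is one-to-one on
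$Y$.
\end{claim}

\begin{proof}
We may assume that $W$ is a cardinal $\sigma$ with $\mu\le\sigma<2^\mu$.
Apply \ref{sequence} with $\lambda=\sigma^+$ and
$\cA_\alpha=\{C_\gamma\cap\alpha:\gamma\le\sigma\}$. We prove by
induction on $\gamma\le\sigma$:
\begin{enumerate}
\item[$(*)$] If $X\subseteq\gamma$ and $|X|\le\theta$, then there are
$s_\alpha\in I$, $\alpha\in X$, such that $f_\alpha(i)<f_\beta(i)$
whenever $\alpha<\beta$ are in $X$ and $i\notin s_\alpha\cup s_\beta$.
\end{enumerate}
If $\gamma=\beta+1$, take the sets for $X\cap\beta$, enlarge each
$s_\alpha$ so that $f_\alpha<f_\beta$ outside it, and let
$s_\beta=\emptyset$. If $\cf(\gamma)>\theta$, then $X$ is bounded in
$\gamma$. For the remaining limit ordinals $\gamma$, let $\alpha'$ be the
first member of $C_\gamma$ above $\alpha$. Apply the induction hypothesis
to each set $\{\alpha\in X:\alpha'=\varepsilon\}$,
$\varepsilon\in C_\gamma$. Then enlarge $s_\alpha$ so that
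$f[C_\gamma\cap\alpha]<f_\alpha<f_{\alpha'}$ outside it. If
$\alpha<\beta$ and $\alpha'\ne\beta'$, then $\alpha'\le\beta$, so
$f_\alpha<f_{\alpha'}\le f_\beta$ outside $s_\alpha\cup s_\beta$. This
proves $(*)$.

Let $g_\nu(i)<\mu$ code $\langle f_{\nu(n)}(i):n<\omega\rangle$. These
functions are distinct because the $f_\alpha$ are. Given $Y$, apply $(*)$
to $X=\bigcup_{\nu\in Y}\Rang(\nu)$ and choose
$j_\nu\in\omega_1\setminus\bigcup_ns_{\nu(n)}$. The pair
$(j_\nu,g_\nu(j_\nu))$ determines each $\nu(n)$, so $i_\nu=j_\nu+1$ is as
required.
\end{proof}

\begin{claim}\label{sparse}
Let $\lambda$ be regular, $\mu<\lambda\le2^\mu$. There are distinct
$f_\alpha\in{}^{\omega_1}\mu$, $\alpha<\lambda$, such that whenever
$\aleph_1\le\rho<\theta$ and $|N|\le\rho$, at most $\rho^{+3}$ of them
have range included in $N$.
\end{claim}

\begin{proof}
Apply \ref{sequence} with $\cA_\alpha=\{C_\alpha\}$. Let $\tau=\rho^{+3}$
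and let $\cE$ be given by \ref{guess} for $\kappa=\rho^+$. Suppose that
$Y\subseteq\lambda$ has order type $\tau^+$ and that
$\Rang(f_\alpha)\subseteq N$ for all $\alpha\in Y$. Let $\gamma=\sup Y$.

We choose an increasing continuous sequence
$\langle\alpha_\xi:\xi\le\tau\rangle$ below $\gamma$. Having reached
$\alpha_\xi$, put
$h_{e,\xi}=f[\{\alpha_\zeta:\zeta\in e,\ \zeta\le\xi\}]$ for $e\in\cE$.
As $\cf(\gamma)>|\cE|$, we can take $\alpha_{\xi+1}\in Y$ so large that
$f_{\alpha_{\xi+1}}$ is $<_I$-above every $h_{e,\xi}$ which is
$<_I$-below some $f_\beta$ with $\beta<\gamma$.

The ordinal $\delta=\alpha_\tau<\gamma$ has cofinality $\tau<\theta$, so
the club $\{\xi<\tau:\alpha_\xi\in C_\delta\}$ includes some $e\in\cE$.
For $\xi\in e$ we have $h_{e,\xi}\le f[C_\delta]<_If_\delta$. Hence, if
$\xi'$ is the next member of $e$,
\[
h_{e,\xi}<_If_{\alpha_{\xi+1}}\le_If_{\alpha_{\xi'}}.
\]
Pick a point $i_\xi$ at which both inequalities hold. If $\xi<\zeta$ are
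in $e$ and $i_\xi=i_\zeta=i$, then
\[
f_{\alpha_{\xi+1}}(i)\le f_{\alpha_{\xi'}}(i)\le h_{e,\zeta}(i)
<f_{\alpha_{\zeta+1}}(i).
\]
So $\xi\mapsto(i_\xi,f_{\alpha_{\xi+1}}(i_\xi))$ is a one-to-one map from
$e$ into $\omega_1\times N$. This contradicts $|e|=\rho^+$.
\end{proof}

We can now define the one-dimensional box.

\begin{definition}\label{one}
Let $\Gamma$ be a non-empty set of colours. Take the least $\mu$ as in
our convention with $\mu>|\Gamma|$. Let $\lambda=\cf(2^\mu)$, so
$\lambda>\mu$ by K\"onig's theorem, and let
$S=\{\delta<\lambda:\cf(\delta)=\aleph_0\}$. The tree
$T={}^{<\omega_1}(\mu\times\mu)$ has size $\mu$, so
$|{}^T\Gamma|\le2^\mu$. Fix:
\begin{enumerate}
\item[(a)] a $\subseteq$-increasing sequence
$\langle W_\delta:\delta<\lambda\rangle$ of sets of size $<2^\mu$ with
union ${}^T\Gamma$;
\item[(b)] functions $f_\delta$, $\delta<\lambda$, as in \ref{sparse};
\item[(c)] for each $\delta\in S$, functions $g^\delta_\nu$,
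$\nu\in{}^\omega W_\delta$, as in \ref{free}, and an increasing cofinal
map $L_\delta:\omega\to\delta$.
\end{enumerate}
Let $P(\Gamma)$ be the set of pairs $p=(\delta,\nu)$ with $\delta\in S$
and $\nu\in{}^\omega W_\delta$. We call $p$ a \emph{point over}
$\delta=\delta(p)$, and put
$\eta_p=\langle(f_\delta(i),g^\delta_\nu(i)):i<\omega_1\rangle$. For
$n<\omega$ and $i<\omega_1$, the \emph{node} of $p$ and the \emph{guess}
of $p$ at $(n,i)$ are
\[
p\rest(n,i)=(L_\delta\rest n,\ \eta_p\rest i),\qquad
c_p(n,i)=\nu(n)(\eta_p\rest i)\in\Gamma.
\]
\end{definition}

A node $p\rest(n,i)$ determines $(n,i)$ and the countably many shorter
nodes $p\rest(n',i')$ with $n'\le n$, $i'\le i$. If $p\ne q$ then
$\eta_p\ne\eta_q$, so $p\rest(n,i)\ne q\rest(n,i)$ for all large $i$.

\begin{claim}\label{properties}
The set $P(\Gamma)$ has the following properties.

\noindent
1) For every colouring $c$ of the nodes by $\Gamma$ there is a point $p$
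with $c(p\rest(n,i))=c_p(n,i)$ for all $n,i$.

\noindent
2) Given at most $\theta$ points over the same $\delta$, we can choose a
node of each so that the chosen nodes are distinct.

\noindent
3) Let $\kappa$ be a non-exceptional cardinal with
$\aleph_1<\kappa\le\theta$, and let $X\subseteq S$ have size $\le\kappa$.
Then $X$ is the union of a continuous $\subseteq$-increasing sequence
$\langle X_\xi:\xi<\kappa\rangle$ of sets of size $<\kappa$, with
$X_0=\emptyset$, such that every point over $X\setminus X_\xi$ has a node
which belongs to no point over $X_\xi$.
\end{claim}

\begin{proof}
1) Extend $c$ to ${}^{<\omega}\lambda\times T$. As $\lambda$ is regular,
for a club of $\delta<\lambda$ we have $c(s,\cdot)\in W_\delta$ for all
$s\in{}^{<\omega}\delta$. Take such a $\delta$ in $S$, and let
$\nu(n)=c(L_\delta\rest n,\cdot)$ and $p=(\delta,\nu)$.

\smallskip\noindent
2) This is the choice of the $g^\delta_\nu$.

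\smallskip\noindent
3) For $Z\subseteq S$ let
\begin{align*}
\cl_0(Z)&=\{\delta\in S:(\forall n<\omega)(\exists\beta\in Z)\
L_\beta\rest n=L_\delta\rest n\},\\
\cl_1(Z)&=\{\delta\in S:(\forall i<\omega_1)(\exists\beta\in Z)\
f_\beta\rest i=f_\delta\rest i\}.
\end{align*}
A non-decreasing map from $\omega_j$ into a limit ordinal of cofinality
$\ne\aleph_j$ is bounded. Therefore, for $j=0,1$:
\begin{enumerate}
\item[$(*)_1$] If $\langle Z_\zeta:\zeta<\xi\rangle$ is
$\subseteq$-increasing, $\xi$ is a limit ordinal and
$\cf(\xi)\ne\aleph_j$, then
$\cl_j(\bigcup_\zeta Z_\zeta)=\bigcup_\zeta\cl_j(Z_\zeta)$.
\end{enumerate}
Let $\rho$ be the largest cardinal of cofinality $\aleph_1$ strictly
below $\kappa$. Since $\kappa$ is not exceptional, $\rho^{+3}<\kappa$.
\begin{enumerate}
\item[$(*)_2$] If $|Z|<\kappa$, then $|\cl_j(Z)|\le|Z|+\rho^{+3}$ for
$j=0,1$.
\end{enumerate}
For $j=0$, each member of $\cl_0(Z)$ is a limit point of
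$\bigcup_{\beta\in Z}\Rang(L_\beta)$, and there are at most
$|Z|+\aleph_0$ such limit points. For $j=1$ use induction on $|Z|$. If
$|Z|\le\rho$, apply \ref{sparse} to
$N=\bigcup_{\beta\in Z}\Rang(f_\beta)$. Otherwise $\cf(|Z|)\ne\aleph_1$.
Write $Z$ as the union of a chain of length $|Z|$ of smaller sets, and
apply $(*)_1$.

We may assume $X\ne\emptyset$. List it as $\{\beta_\xi:\xi<\kappa\}$,
allowing repetitions. Let $Z_0=\emptyset$, take unions at limits, and put
\[
Z_{\xi+1}=\{\beta_\xi\}\cup\bigl(X\cap(\cl_0(Z_\xi)\cup\cl_1(Z_\xi))\bigr).
\]
By $(*)_2$, $|Z_\xi|\le|\xi|+\rho^{+3}<\kappa$ for $\xi<\kappa$. If $\xi$
is a limit ordinal, choose $j\in\{0,1\}$ with $\cf(\xi)\ne\aleph_j$. Then
$X\cap\cl_j(Z_\xi)=Z_\xi$ by $(*)_1$. So for
$\delta\in X\setminus Z_\xi$, some initial segment of $L_\delta$ or of
$f_\delta$ separates $\delta$ from all members of $Z_\xi$. Hence the sets
$X_\xi=Z_{\omega\cdot\xi}$ are as required.
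\end{proof}

Each exceptional cardinal will cost one dimension, so we take $3k+1$
factors.

\begin{definition}\label{product}
Given $\Gamma\ne\emptyset$, define $P_m=P(\Gamma_m)$ by recursion on
$m\le3k$, where $\Gamma_m$ is the set of functions from
$\prod_{\ell<m}P_\ell$ to $\Gamma$. Let
$\Lambda=\Lambda(\Gamma)=\prod_{m\le3k}P_m$. For $\bar p\in\Lambda$, the
\emph{node} $\bar p\rest(m,n,i)$ consists of its \emph{direction} $m$,
the node $p_m\rest(n,i)$, and the sequence
$\langle p_\ell:\ell\ne m\rangle$. The \emph{guess} there is
\[
c_{\bar p}(m,n,i)=c_{p_m}(n,i)(p_0,\dots,p_{m-1})\in\Gamma.
\]
A \emph{selector} for $Y\subseteq\Lambda$ assigns to each $\bar p\in Y$
one of its nodes, so that no node is assigned to more than $\aleph_1$
points.
\end{definition}

\begin{claim}\label{selector}
Assume that
\begin{enumerate}
\item[(a)] $\kappa$ is a cardinal, $\aleph_1\le\kappa\le\theta$;
\item[(b)] $u\subseteq\{0,\dots,3k\}$, and $|u|$ exceeds the number of
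exceptional cardinals $\le\kappa$;
\item[(c)] $Y\subseteq\Lambda$, $|Y|\le\theta$, and for each $m\in u$ the
set $X^m=\{\delta(p_m):\bar p\in Y\}$ has size $\le\kappa$.
\end{enumerate}
Then $Y$ has a selector all of whose nodes have direction in $u$.
\end{claim}

\begin{proof}
By induction on $\kappa$.

\smallskip\noindent
\underline{Case 1}: $\kappa=\aleph_1$.

Fix $m\in u$. For each $\delta\in X^m$ apply \ref{properties}(2) to
$\{p_m:\bar p\in Y,\ \delta(p_m)=\delta\}$, and assign to $\bar p$ the
resulting node in direction $m$. This node together with $\delta(p_m)$
determines $\bar p$. As $|X^m|\le\aleph_1$, we have a selector.

\smallskip\noindent
\underline{Case 2}: $\kappa>\aleph_1$ is not exceptional.

For $m\in u$ let $\langle X^m_\xi:\xi<\kappa\rangle$ be given by
\ref{properties}(3), and let
\[
Y_\xi=\{\bar p\in Y:\delta(p_m)\in X^m_\xi\text{ for all }m\in u\}.
\]
The layers $Y_{\xi+1}\setminus Y_\xi$ partition $Y$. By the induction
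hypothesis each layer has a selector with directions in $u$.

Suppose $\bar p\in Y_{\xi+1}\setminus Y_\xi$ is assigned
$\bar p\rest(m,n,i)$. By increasing $n$ and $i$ we can ensure that this
node belongs to no point of $Y_\xi$. If $\delta(p_m)\notin X^m_\xi$, this
follows from \ref{properties}(3). Otherwise
$\delta(p_\ell)\notin X^\ell_\xi$ for some $\ell\in u\setminus\{m\}$, and
no change is needed, because the node records $p_\ell$. Each node extends
only countably many nodes, so we still have a selector on each layer.
Different layers now use different nodes, so the union is a selector.

\smallskip\noindent
\underline{Case 3}: $\kappa=\sigma^+$ is exceptional.

Well order $\{(m,\delta):m\in u,\ \delta\in X^m\}$ in type $\le\kappa$.
Let $Y_{m,\delta}$ be the set of $\bar p\in Y$ for which $(m,\delta)$ is
the largest of the pairs $(\ell,\delta(p_\ell))$, $\ell\in u$. The
induction hypothesis applies to $\sigma$, $u\setminus\{m\}$ and
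$Y_{m,\delta}$. The node assigned to $\bar p\in Y_{m,\delta}$ records
$p_m$. It therefore determines $(m,\delta)$, as the largest pair
$(\ell,\delta(p_\ell))$ with $\ell\in u$ different from its direction.
So different sets $Y_{m,\delta}$ use different nodes, and again the union
is a selector.
\end{proof}

\begin{theorem}\label{box}
For every non-empty set $\Gamma$, the set $\Lambda=\Lambda(\Gamma)$
satisfies:

\noindent
1) For every colouring $c$ of the nodes by $\Gamma$ there is
$\bar p\in\Lambda$ such that $c(\bar p\rest(m,n,i))=c_{\bar p}(m,n,i)$
for all $m,n,i$.

\noindent
2) Every $Y\subseteq\Lambda$ of size $\le\theta$ can be well ordered so
that each point has a node which belongs to no earlier point.
\end{theorem}

\begin{proof}
1) Choose $p_{3k},\dots,p_0$ in this order. Given $p_\ell$ for $\ell>m$,
colour each node $s$ of $P_m$ by the function
$\bar q\mapsto c(m;\bar q,s,p_{m+1},\dots,p_{3k})$, which is a member of
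$\Gamma_m$. Let $p_m$ be given by \ref{properties}(1). At the end,
evaluate at $\bar q=(p_0,\dots,p_{m-1})$.

\smallskip\noindent
2) By \ref{selector} with $\kappa=\theta$ and $u=\{0,\dots,3k\}$, the set
$Y$ has a selector $\pi$. Call $Z\subseteq Y$ closed if $\bar q\in Z$
whenever $\pi(\bar q)$ is a node of a member of $Z$. A point has
$\aleph_1$ nodes, so it lies in a closed set of size $\le\aleph_1$. Unions
of closed sets are closed. Hence $Y$ is the union of a continuous chain
of closed sets $Z_\xi$, with $Z_0=\emptyset$, whose layers
$Z_{\xi+1}\setminus Z_\xi$ have size $\le\aleph_1$.

Order $Y$ by layers, and each layer in type $\le\omega_1$. If
$\bar q\in Z_{\xi+1}\setminus Z_\xi$, then $\pi(\bar q)=\bar q\rest(m,n,i)$
belongs to no point of $Z_\xi$. By increasing $i$ we also separate
$\bar q$ from its countably many predecessors in its own layer.
\end{proof}

\section{Building the groups and modules}

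From \S1 we use only Theorem \ref{box}. From the ring we need the
following property. It is the case $b_{\alpha,n}=0$ of the demand on $R$
in \cite[Claim 2.16(2)]{Sh1028}.

\begin{definition}\label{suitable}
A ring $R$ is \emph{suitable} when for every $t\in R\setminus\{0\}$ there
are distinct $\varrho_i\in{}^\omega2$, $i<\omega_1$, and elements
$a_{n,i},d_{n,i}\in R$ such that the system
\[
y_{n,i}=d_{n,i}\,y_{n+1,i}+w_{\varrho_i\rest n}+a_{n,i}\,t
\qquad(n<\omega,\ i<\omega_1),
\]
in the unknowns $y_{n,i}$ and $w_v$ ($v\in{}^{<\omega}2$), has no
solution in $R$.
\end{definition}

\begin{claim}\label{Z}
$\bbZ$ is suitable.
\end{claim}

\begin{proof}
Take any distinct $\varrho_i$, and let $a_{n,i}=\varrho_i(n)$ and
$d_{n,i}=2t$. In a solution, $y_{0,i}=y_{0,j}$ for some $i\ne j$. Let $n$
be the first place where $\varrho_i$ and $\varrho_j$ differ. By induction
$y_{\ell,i}=y_{\ell,j}$ for $\ell\le n$. Subtracting the two equations at
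$n$ gives $2t(y_{n+1,i}-y_{n+1,j})=\pm t$, which is impossible.
\end{proof}

\begin{definition}\label{module}
Let $R$ be suitable, $\chi=(|R|+\aleph_0)^+$,
$\Gamma=\{(\alpha,\beta):\alpha<\beta<\chi\}$ and
$\Lambda=\Lambda(\Gamma)$. We introduce generators and relators in
$\omega$ stages.

Stage $0$ has one generator $z_0$ and one relator, $z_0$ itself. Stage
$j+1$ has a \emph{block} for each generator $z$ of stage $j$ and each
$t\in R\setminus\{0\}$. The block has its own new generators
\[
x_{s,\alpha},\qquad y_{\bar p,n,i},\qquad w_{\bar p,v},
\]
where $s$ is a node of $\Lambda$, $\alpha<\chi$, $\bar p\in\Lambda$,
$n<\omega$, $i<\omega_1$ and $v\in{}^{<\omega}2$. With
$\varrho_i,a_{n,i},d_{n,i}$ given by \ref{suitable} for $t$, its relators
are
\[
r_{\bar p,n,i}=y_{\bar p,n,i}-d_{n,i}\,y_{\bar p,n+1,i}
-w_{\bar p,\varrho_i\rest n}-a_{n,i}\,z
-\sum_{m\le3k}(x_{s_m,\alpha_m}-x_{s_m,\beta_m}),
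\]
where $s_m=\bar p\rest(m,n,i)$ and
$(\alpha_m,\beta_m)=c_{\bar p}(m,n,i)$.

Let $F$ be the free $R$-module on all the generators, let $K$ be the
submodule generated by all the relators, and let $G=F/K$. The
\emph{leading generator} of $r_{\bar p,n,i}$ is $y_{\bar p,n,i}$, and that
of $z_0$ is $z_0$.
\end{definition}

\begin{claim}\label{dual}
1) In a non-empty linear combination of distinct relators with non-zero
coefficients, the leading generator of one of them has a non-zero
coefficient. In particular, the relators are linearly independent.

\noindent
2) $\Hom(G,R)=0$ and $\Ext(G,R)\ne0$.
\end{claim}

\begin{proof}
1) Among the relators involved take one of the last stage, and among
these one with least $n$. Its leading generator occurs in none of the
others.

\smallskip\noindent
2) Let $K^-$ be generated by the relators other than $z_0$, and let
$H=F/K^-$. We show that $\Hom(H,R)=0$. Suppose $h:F\to R$ vanishes on
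$K^-$ and $h(z)=t\ne0$ for some generator $z$. Work in the block of
$(z,t)$. As $\chi>|R|$, we can colour each node $s$ by a pair
$(\alpha,\beta)\in\Gamma$ with $h(x_{s,\alpha})=h(x_{s,\beta})$. Let
$\bar p$ guess this colouring, by \ref{box}(1). Then $h$ kills the last
sum in each $r_{\bar p,n,i}$. So the elements $h(y_{\bar p,n,i})$ and
$h(w_{\bar p,v})$ solve the system in \ref{suitable}, a contradiction.

By part (1), $K/K^-\cong R$, so there is an exact sequence
$0\to R\to H\to G\to0$. Since $\Hom(H,R)=0$, we have $\Hom(G,R)=0$ and
the sequence does not split.
\end{proof}

Call a set of relators \emph{triangular} if it can be well ordered so
that each member has a \emph{pivot}: a generator which occurs in it with
coefficient $\pm1$ and occurs in no earlier member. Subsets of triangular
sets are triangular.

\begin{claim}\label{triangular}
Every set of at most $\theta$ relators is triangular.
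\end{claim}

\begin{proof}
Put $z_0$ first, as its own pivot, and then list the blocks in order of
their stages. The generators of a block occur in no relator of an earlier
block. So it suffices to treat, within one block and with pivots from
that block, the relators $r_{\bar p,n,i}$ with $\bar p$ in a set
$Y\subseteq\Lambda$ of size $\le\theta$.

Order them first by $\bar p$, using \ref{box}(2). Fix $\bar p$, and let
$\bar p\rest(m,n_*,i_*)$ belong to no earlier point. Order the relators
of $\bar p$ next by $i$: first come the $i<i_*$, listed in type
$\le\omega$, and then the $i\ge i_*$ in their natural order. For $i<i_*$
choose $n_i$ so that $\varrho_i\rest n_i\ne\varrho_j\rest n_i$ for the
finitely many $j$ listed before $i$. For $i\ge i_*$ let $n_i=n_*$.
Finally, for fixed $i$, list the indices $n$ as
\[
n_i-1,\ n_i-2,\ \dots,\ 0,\quad n_i,\ n_i+1,\ \dots
\]
The pivot of $r_{\bar p,n,i}$ is chosen as follows.
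\begin{enumerate}
\item[(a)] If $n<n_i$, take $y_{\bar p,n,i}$. The only other relator of
the block in which it can occur is $r_{\bar p,n-1,i}$, which comes later.
\item[(b)] If $n\ge n_i$ and $i<i_*$, take $w_{\bar p,\varrho_i\rest n}$.
It has not occurred before, by the choice of $n_i$.
\item[(c)] If $n\ge n_i$ and $i\ge i_*$, take $x_{s_m,\alpha_m}$. The node
$s_m=\bar p\rest(m,n,i)$ belongs to no earlier point and determines
$(n,i)$, so this generator has not occurred before. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{final}
For every suitable ring $R$, the module $G$ of \ref{module} is
$\aleph_{\omega_1\cdot k+1}$-free, $\Hom(G,R)=0$ and $\Ext(G,R)\ne0$.
\end{theorem}

\begin{proof}
By \ref{dual}(2), only freeness remains. Call a set $B$ of generators
\emph{closed} if, whenever it contains the leading generator of a
relator, it contains all generators occurring in that relator. Let $F_B$
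be the free module on $B$, let $G_B$ be its image in $G$, and let $K_B$ be
generated by the relators with leading generator in $B$. Every subset of
$G$ of size $\le\theta$ lies in $G_B$ for some closed $B$ of size
$\le\theta$. We show that such a $G_B$ is free.

First, $K\cap F_B=K_B$. Indeed, $K_B\subseteq F_B$, and by \ref{dual}(1)
no non-trivial combination of the remaining relators lies in $F_B$. So
$G_B\cong F_B/K_B$.

By \ref{triangular}, the relators generating $K_B$ form a triangular set.
Together with the members of $B$ which are not pivots, they form a basis
of $F_B$. They span, because by induction along the well ordering each
pivot lies in their span. They are independent, because in a linear
combination the pivot of the last relator cannot cancel. Hence $F_B/K_B$
is free.
\end{proof}

Theorem \ref{main}(2) follows at once. Theorem \ref{main}(1) is the case
$R=\bbZ$, by Claim \ref{Z}.

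\begin{remark}\label{last}
1) Unions of closed sets of generators are closed, and every infinite set
of generators lies in a closed set of the same size. So the sum of at most
$\theta$ of the free submodules $G_B$ above is again one of them. Thus $G$
is also free in the stronger senses used over general rings, such as the
game in \cite[Convention 2.1(2)]{Sh1028}.

\noindent
2) If $|R|<\beth_{\omega_1\cdot\omega}$, then each of the $3k+1$ cardinals
$\mu$ used is below $\beth_{\omega_1\cdot\omega}$. Hence
$|G|<\beth_{\omega_1\cdot\omega}$, as in the original construction.
\end{remark}

\end{document}
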